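\documentclass{amsart}
\usepackage{amssymb,hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\vt}{\vartheta}

\begin{document}
\title[Cram\'er type large deviations under $\phi$-mixing]
{Sharp Cram\'er type large deviations for conventional and nonconventional sums of $\phi$-mixing processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far Cram\'er's theorem extends for sums
$S_N=\sum_{n=1}^NF(\xi_n,\xi_{2n},\dots,\xi_{\ell n})$, where $F$ is bounded and H\"older continuous and $\xi_n$ is a stationary $\phi$-mixing process with no Markov structure. For exponential mixing rates we obtain the exact tail asymptotics up to $o(\sqrt{N/\ln N})$ standard deviations, where the method of cumulants stops at $N^{1/6}$. For the rate $n^{-p}$, $p>1$, the zone is $N^{p/(2p+2)-\ve}$. Both zones are optimal. We show also that the upper and lower large deviation rates at a small level $x$ differ by at most $Cx^2\phi(cx^{-2})^{1-\ve}$, and that this is essentially attained. In particular, under exponential $\phi$-mixing the large deviation principle holds to all orders at the mean, but can fail in every neighborhood of it. Finally, the optimal growth of the cumulants in this case is $(k!)^{3/2}$ rather than $(k!)^2$. These results appear to be new already for $\ell=1$.
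\end{abstract}
\maketitle

\section{Introduction}

Nonconventional sums $S_N=\sum_{n=1}^NF(\xi_n,\xi_{2n},\dots,\xi_{\ell n})$ count, for instance, multiple returns of a process to a set along arithmetic progressions. They satisfy the central limit theorem under general mixing conditions (see \cite{KV} and \cite{HK}), and the large deviation principle (LDP) when the $\xi_n$'s are independent and identically distributed (see \cite{KV1}). Hafouta \cite{Ha} took up the question of what remains of large deviations theory when only a rate of $\phi$-mixing is known. The purpose of this paper is to give a sharp answer for bounded $F$.

The model statement is Cram\'er's theorem \cite{Cr}. For centered, bounded, independent and identically distributed summands it says that
\begin{equation}\label{Cramer}
P(S_N\ge Nx)=\big(1-\Phi(\sqrt{2NI(x)})\big)(1+o(1))
\end{equation}
as $N\to\infty$ and $0\le x\to0$, that is, up to $o(\sqrt N)$ standard deviations. Here $\Phi$ is the standard normal distribution function and $I$ is the rate function. When $\phi(n)\le de^{-an^\eta}$, it was shown in \cite{Ha} that the $k$-th cumulant of $S_N$ is at most $NC^k(k!)^{1+1/\eta}$. This gives the tail asymptotics up to $o(N^{\eta/(2\eta+4)})$ standard deviations, which is $o(N^{1/6})$ for exponential rates.

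The same barrier is familiar for ordinary sums, where $\ell=1$. The whole Cram\'er zone is available for $m$-dependent sequences \cite{He} and for $\phi$-mixing Markov chains \cite{SS}, but for general exponentially mixing sequences the cumulant estimates in \cite[Ch.~4]{SS} grow like $(k!)^2$. For other approaches see \cite{Fa} (martingale approximation) and \cite{LLL} (Stein's method). Recently Jirak \cite{Ji} reached zones $N^b$ with $b<\frac12$ under physical dependence conditions, with $b$ approaching $\frac12$ as the dependence weakens. His hypotheses are of a different type from ours and allow unbounded summands. At the other end of the scale, Bryc \cite{Br} proved the LDP for $\ell=1$ when $\phi(n)$ decays faster than every exponential. Doeblin chains show that an exponential rate does not suffice for the full LDP (see \cite{BJV} and \cite{BD}). Such chains do satisfy the LDP near the mean, because of the spectral gap, and so they leave open what happens for small $x$.

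We will show that the answer is governed by the quantity $x^2\phi(x^{-2})$, where $x^{-2}$ is the time needed to detect a bias of size $x$. Roughly speaking, the limit of $N^{-1}\ln P(S_N\ge Nx)$ exists up to an error of this size, and \eqref{Cramer} holds as long as $Nx^2\phi(x^{-2})$ is small. Examples show that neither statement can be improved, for all rates from the summable polynomial ones to the exponential ones. We also replace the exponent $1+\frac1\eta$ in the cumulant estimate by the optimal one, $1+\frac1{2\eta}$, and obtain the nonconventional moderate deviation principle (MDP) at all scales.

Our results apply to every bounded stationary sequence with summable $\phi$-mixing coefficients. They apply also to nonconventional sums generated by aperiodic Doeblin chains and by H\"older observables of mixing subshifts of finite type with Gibbs measures. In contrast with \cite{Ha}, we require strict stationarity, bounded $F$ and approximation in $L^\infty$, and we consider only the times $n,2n,\dots,\ell n$.

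The positive results come from one identity, $\bbE\exp(zS_N+\Theta(z))=\exp(N\psi(z))$, in which $\psi$ is analytic and $\Theta$ is a small \emph{random} analytic function. To obtain it we use conditional cluster expansions of the future in order to build a martingale. We borrow the local dependence graph of nonconventional sums from \cite{HK} and \cite{Ha}, the successive centering of $F$ from \cite{KV}, and the inductive estimate of ratios of partition functions from \cite{Do} (compare \cite{He}). Our examples, like those in \cite{BD}, exploit the stationary start of a renewal process. Their new feature is a long memory which is erased by every gap in the observations, but which survives when the process is biased.

\section{Preliminaries and main results}

Let $T$ be an invertible measure preserving map of a probability space $(\Omega,\cF,P)$. Let $\cF_{k,l}\subset\cF$, $-\infty\le k\le l\le\infty$, be $\sigma$-algebras which increase with the interval $[k,l]$ and satisfy $\cF_{k+1,l+1}=T^{-1}\cF_{k,l}$. Let $\xi_n=\xi_0\circ T^n$ be an $\bbR^\wp$-valued process, and denote the law of $\xi_0$ by $\mu$. Put
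\begin{gather*}
\phi(n)=\sup\{|P(B|A)-P(B)|:\ A\in\cF_{-\infty,0},\ P(A)>0,\ B\in\cF_{n,\infty}\},\\
\beta(n)=\|\xi_0-\bbE[\xi_0|\cF_{-n,n}]\|_\infty .
\end{gather*}
The function $F:(\bbR^\wp)^\ell\to\bbR$ is assumed to satisfy, for some $K>0$ and $\kappa\in(0,1]$,
\[
|F|\le K,\qquad |F(x)-F(y)|\le K\sum_{i=1}^\ell|x_i-y_i|^\kappa,\qquad \int F\,d\mu^{\otimes\ell}=0.
\]
We write $X_n=F(\xi_n,\xi_{2n},\dots,\xi_{\ell n})$ and $S_N=\sum_{n=1}^NX_n$, and work under the following condition.

\begin{assumption}\label{ass}
There is a nonincreasing function $\theta:[0,\infty)\to(0,\infty)$ such that $\sum_n\theta(n)<\infty$ and
$\phi(n)+\sqrt{n+1}\,\beta^\kappa(n)\le\theta(n)$ for all $n\ge0$.
\end{assumption}

Ordinary sums of a bounded $\phi$-mixing sequence correspond to $\ell=1$ and $\beta\equiv0$. Fix $\vs\in(0,\frac12]$, which may be arbitrarily small, and set
\begin{gather*}
\delta_r=r^{-1}\theta(r)^{1-\vs},\qquad
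\Lambda(t)=\limsup_{N\to\infty}\frac1N\ln\bbE e^{tS_N},\\
I(x)=\sup_{t\ge0}(tx-\Lambda(t)),\quad x\ge0.
\end{gather*}
We will see in Section \ref{secpos} that $D^2=\lim N^{-1}\bbE S_N^2$ exists. Positive constants $c,C$, which may change from line to line, depend only on $\ell,K,\theta,\vs$, and on $D$ where $D>0$ is assumed. Lower tails are treated by replacing $F$ with $-F$.

\begin{theorem}\label{ThmCr}
Suppose that $D>0$. Let $N\ge C$, and let $1\le r\le N$ be an integer with $N\delta_r\le1$. Then, uniformly in $0\le x\le cr^{-1/2}$,
\[
P(S_N\ge Nx)=\big(1-\Phi(\sqrt{2NI(x)})\big)\Big(1+O\big((x+N^{-1/2})\sqrt r\big)\Big).
\]
\end{theorem}

If $\theta(n)=de^{-an^\eta}$ we can take $r$ of order $(\ln N)^{1/\eta}$, and so \eqref{Cramer} holds for
\begin{equation}\label{zone1}
x=o\big((\ln N)^{-\frac1{2\eta}}\big).
\end{equation}
If $\theta(n)=d(1+n)^{-p}$ with $p>1$, then for every $\ve>0$ it holds for
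\begin{equation}\label{zone2}
x\le N^{-\frac1{2p+2}-\ve}.
\end{equation}
The relative error exceeds that of the independent case by the factor $\sqrt r$. We do not claim that this factor is needed for small $x$.

For a fixed level $x$, let $I_-(x)$ and $I_+(x)$ be the lower and upper limits of $-N^{-1}\ln P(S_N\ge Nx)$.

\begin{theorem}\label{ThmLD}
Suppose that $D>0$. Then for $0<x\le c$,
\[
I(x)\le I_-(x)\le I_+(x)\le I(x)+Cx^2\theta(cx^{-2})^{1-\vs}.
\]
Moreover, if $a_N\to\infty$ and $a_N=o(\sqrt N)$, then $S_N/(Da_N\sqrt N)$ satisfies the MDP with speed $a_N^2$ and rate function $x^2/2$.
\end{theorem}

For $\ell=1$ the last assertion is known under weaker conditions, see \cite{DMPU}. Next, let $\Gamma_k$ denote the $k$-th cumulant.

\begin{theorem}\label{ThmCum}
(i) Suppose that $\theta(n)=de^{-an^\eta}$, where $d,a,\eta>0$. Then
\[
|\Gamma_k(S_N)|\le NC^k(k!)^{1+\frac1{2\eta}}\qquad\text{for all }k,N\ge1.
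\]
The limits $\gamma_k=\lim N^{-1}\Gamma_k(S_N)$ exist, and $\sum_k\gamma_kt^k/k!$ is an asymptotic expansion of $\Lambda(t)$ at $0$.

(ii) For each $\eta>0$ and each sufficiently large $k$ there is a stationary sequence of signs with $\phi(n)\le e^{-n^\eta}$ whose partial sums satisfy $\gamma_k\ge c^k(k!)^{1+\frac1{2\eta}}$.
\end{theorem}

In the situation of (i), with $D>0$, the asymptotic expansion of $I$ at $0$ is therefore the classical Cram\'er series of the $\gamma_k$'s. The next result shows that Theorems \ref{ThmCr} and \ref{ThmLD} are sharp already when $\ell=1$.

\begin{theorem}\label{ThmEx}
Let $\theta=e^{-h}$ be summable, where $h$ is concave and nondecreasing and $h(0)=0$. Let $\omega$ be a positive nonincreasing function with $\omega(x)\to\infty$ as $x\downarrow0$, and put
\[
e(x)=x^2\theta\big(\omega(x)x^{-2}\big)^{1+\vs}.
\]
There is a bounded centered stationary sequence $\xi_n$ with $\phi(n)\le\theta(n)$ such that $S_N=\xi_1+\dots+\xi_N$ has $D>0$ and the following properties.

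(i) The sequence $N^{-1}\ln\bbE e^{tS_N}$ converges for no $t>0$, and $I_+(x)-I_-(x)\ge e(x)$ along a sequence $x\downarrow0$.

(ii) There are no $x_0,N_0>0$ and no function $\tilde I$ such that
\[
\ln P(S_N\ge Nx)=-N\tilde I(x)+O(\ln N)
\]
uniformly over all $N\ge N_0$ and $0<x\le x_0$ with $Ne(x)\le1$.
\end{theorem}

Thus, for $\eta\le1$ and any $\omega_N\to\infty$, the zone \eqref{zone1} cannot be enlarged to $x\le\omega_N(\ln N)^{-1/(2\eta)}$, whatever function is used in place of $I$. Similarly, $-\ve$ cannot be replaced by $+\ve$ in \eqref{zone2}. Taking $h(n)=an$, we see that no exponential rate can replace Bryc's condition, even if the LDP is wanted only near the mean.

Theorems \ref{ThmCr}, \ref{ThmLD} and \ref{ThmCum}(i) will be deduced from the following result.

\begin{theorem}\label{Key}
For each integer $r\ge1$ there is an analytic function $\psi_r$ on the disc $|z|\le R=cr^{-1/2}$, with $\psi_r(0)=\psi_r'(0)=0$ and $|\psi_r|\le C/r$, which has the following property. For every $N$ there is a random analytic function $\Theta$ on this disc such that
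\begin{equation}\label{KeyId}
\bbE\exp\big(zS_N+\Theta(z)\big)=e^{N\psi_r(z)}\quad\text{and}\quad|\Theta(z)|\le C(1+N\delta_r)\sqrt r\,|z|.
\end{equation}
Both $\psi_r$ and $\Theta$ are real for real $z$.
\end{theorem}

\section{A cluster expansion under $\phi$-mixing}

\subsection{A general identity}
Intervals in this section are intervals of integers. Let $U_1,\dots,U_n$ be random variables with countably many values, each of positive probability, and write $U_{\le j}=(U_1,\dots,U_j)$. For $1\le v\le n$ let $B_v\subset[1,v]$, and let $w_v$ be a bounded complex function of $(u_b)_{b\in B_v}$, where $u_b$ ranges over the values of $U_b$. We assume the following, for some $d\ge1$, $q>1$, $\delta\le1$ and $\ve>0$.
\begin{itemize}
\item[(A)] $B_v$ contains $v$, and also $v-1$ if $v>1$. Moreover, $|B_v|\le d$ and each integer lies in at most $d$ of the sets $B_v$.
\item[(B)] The conditional law of $(U_{j+2},\dots,U_n)$ given $U_{\le j}$ is always within total variation distance $\delta$ of its unconditional law.
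\item[(C)] For every $v$ and all fixed $y_1,\dots,y_{v-2}$,
\[
\bbE\big[|w_v(y_1,\dots,y_{v-2},U_{v-1},U_v)|^q\,\big|\,U_{\le v-1}\big]\le\ve^q.
\]
\end{itemize}

Call the maximal intervals of a set its \emph{runs}. For $0\le j\le n$ and $J\subset(j,n]$ we define a law $P_{j,J}$ of $(u_b)_{b\in[1,j]\cup J}$, which depends on $U_{\le j}$. Under it $u_b=U_b$ for $b\le j$, and different runs of $J$ are independent. The run starting at $j+1$, if there is one, has the conditional law of the corresponding $U_b$'s given $U_{\le j}$. Every other run has its unconditional law. For $A,V\subset(j,n]$ put
\begin{gather*}
J_j(A)=(j,n]\cap\bigcup_{v\in A}B_v,\qquad w_A=\prod_{v\in A}w_v,\\
e_j(A)=\int w_A\,dP_{j,J_j(A)},\qquad G_j(V)=\sum_{A\subset V}e_j(A),\qquad G_j=G_j((j,n]).
\end{gather*}

\begin{theorem}\label{General}
There is $\ve_0>0$, depending only on $d$, such that the following holds if $\ve\le\ve_0$. None of the $G_j(V)$ vanishes, and
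\begin{equation}\label{ratio}
\big|G_j(V)/G_j(V\setminus\{v\})-1\big|\le\tfrac12\qquad\text{for }v\in V.
\end{equation}
The random variables $\varrho_j=G_j^{-1}\bbE[(1+w_{j+1})G_{j+1}|U_{\le j}]-1$ satisfy $|\varrho_j|\le\frac12\delta^{1-1/q}$, and
\begin{equation}\label{GenId}
\bbE\prod_{v=1}^n\frac{1+w_v}{1+\varrho_{v-1}}=G_0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $J\supset J_j(A)$ and $v\in A$. By (A), the conditional law of $u_v$ under $P_{j,J}$, given the earlier coordinates, is the law of $U_v$ conditioned on an event of $\sigma(U_{\le v-1})$ on which $U_{v-1}=u_{v-1}$. Integrating out the coordinates in decreasing order and using (C) we obtain
\begin{equation}\label{weights}
\int|w_A|^q\,dP_{j,J}\le\ve^{q|A|}.
\end{equation}

Say that $v$ and $v'$ are adjacent if $\mathrm{dist}(B_v,B_{v'})\le1$. A vertex has at most $\Delta=3d^2$ neighbors, itself included, and so it lies in at most $(e\Delta)^k$ connected sets of size $k$. Let $A^+$ be the set of all neighbors of points of $A$. If $A'\cap A^+=\emptyset$, then $J_j(A)$ and $J_j(A')$ occupy different runs of their union, whence $e_j(A\cup A')=e_j(A)e_j(A')$. Choose $\ve_0$ so that
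\[
\sum_{k\ge1}(e\Delta2^\Delta\ve_0)^k\le\frac1{4d}.
\]
Sorting the sets $A\ni v$ by their connected component $\gamma$ containing $v$, we get
\[
G_j(V)-G_j(V\setminus\{v\})=\sum_{\gamma}e_j(\gamma)\,G_j(V\setminus\gamma^+),
\]
where $\gamma$ runs over the connected subsets of $V$ which contain $v$. If \eqref{ratio} holds for smaller sets, then $|G_j(V\setminus\gamma^+)|\le2^{\Delta|\gamma|}|G_j(V\setminus\{v\})|$. Since $|e_j(\gamma)|\le\ve^{|\gamma|}$ by \eqref{weights}, the estimate \eqref{ratio} follows by induction on $|V|$.

Next, put $e'_j(A)=\int w_A\,dP_{j,J_j(A)\cup\{j+1\}}$. Drawing $U_{j+1}$ given $U_{\le j}$, and then a run starting at $j+2$ given $U_{\le j+1}$, is the same as drawing the joined run given $U_{\le j}$. Hence
\[
\bbE[(1+w_{j+1})G_{j+1}|U_{\le j}]=\sum_{A\subset(j,n]}e_j'(A).
\]
We have $e'_j(A)=e_j(A)$ unless $J_j(A)$ contains $j+2$ but not $j+1$. In that case exactly one component $\gamma$ of $A$ has $j+2\in J_j(\gamma)$. The rest of $A$ is an arbitrary subset of $(j,n]\setminus\gamma^+$, and $e'_j(A)=e'_j(\gamma)e_j(A\setminus\gamma)$. Therefore
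\[
\varrho_jG_j=\sum_\gamma\big(e'_j(\gamma)-e_j(\gamma)\big)\,G_j((j,n]\setminus\gamma^+),
\]
with the sum over connected $\gamma$ such that $j+2\in J_j(\gamma)$ and $j+1\notin J_j(\gamma)$. The two laws under which $w_\gamma$ is integrated differ only on the run starting at $j+2$, and by (B) they are within distance $\delta$. By \eqref{weights} and the H\"older inequality,
$|e'_j(\gamma)-e_j(\gamma)|\le2\ve^{|\gamma|}\delta^{1-1/q}$.
Each such $\gamma$ contains one of at most $d$ given vertices, and so
\[
|\varrho_j|\le2d\,\delta^{1-1/q}\sum_{k\ge1}(e\Delta2^\Delta\ve)^k\le\tfrac12\delta^{1-1/q}.
\]
Finally, $G_j\prod_{v\le j}(1+w_v)/(1+\varrho_{v-1})$, $0\le j\le n$, is a bounded martingale by the definition of $\varrho_j$. Since $G_n=1$, this gives \eqref{GenId}.
\end{proof}

\subsection{Blocks of nonconventional sums}\label{secblocks}
By rounding conditional expectations, choose for each $\rho\ge0$ a countably valued $\cF_{-\rho,\rho}$-measurable $\xi_{0,\rho}$ with
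\[
\|\xi_0-\xi_{0,\rho}\|_\infty^\kappa\le2\theta(\rho)/\sqrt{\rho+1},
\]
and set $\xi_{k,\rho}=\xi_{0,\rho}\circ T^k$. Fix $r\ge1$ and put $m=3r$. The approximation of $\xi_k$ available at time $s$ is defined by $\xi_k^s=\xi_{k,\min(r,s-k)}$ if $k\le s$, and by $\xi^s_k=*$ if $k>s$. Let $X_n^s=F(\xi_n^s,\dots,\xi_{\ell n}^s)$, where each argument $*$ is integrated with respect to $\mu$. Then $X_n^s$ is $\cF_{-\infty,s}$-measurable and $X_n^0=0$. Put $n_0=\lceil(\ell N+r)/m\rceil$ and
\[
Y_{v,n}=X_n^{vm}-X_n^{(v-1)m},\qquad Y_v=\sum_{n=1}^NY_{v,n},\qquad S'=\sum_{v=1}^{n_0}Y_v .
\]
The sum over $v$ telescopes, and so
\begin{equation}\label{approx}
|S'-S_N|\le CN\theta(r)r^{-1/2}.
\end{equation}

Let $K_v$ be the set of positive integers in $((v-1)m-r,vm]$ and let $U_v=(\xi_k^{vm})_{k\in K_v}$. This vector is $\cF_{(v-1)m-2r,\,vm}$-measurable, so that (B) holds with $\delta=\phi(r)$. Define $b(k)$ by $(b(k)-1)m-r<k\le b(k)m-r$. For $k\le vm$ we read $\xi_k^{vm}$ as an entry of $U_{\min(v,b(k))}$. This makes $Y_{v,n}$ a definite function of $u_1,\dots,u_v$. It vanishes identically unless $in\in K_v$ for some $i\le\ell$, in which case we call the pair $(v,n)$ \emph{active}. Thus $Y_v$ depends only on the coordinates in
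\[
B_v=[1,v]\cap\big(\{v-1,v\}\cup\{b(jn):\ j\le\ell,\ n\ge1,\ (v,n)\text{ is active}\}\big).
\]
These sets do not depend on $N$. Each $b\in B_v$ satisfies $|b-vj/i|\le C$ for some $i,j\le\ell$, and so (A) holds with $d$ depending only on $\ell$.

\begin{lemma}\label{subG}
Fix $y_1,\dots,y_{v-2}$ and let $Y=Y_v(y_1,\dots,y_{v-2},U_{v-1},U_v)$. Then
$\bbE[e^{|Y|/\sqrt r}|\cF_{-\infty,(v-1)m}]\le C$.
\end{lemma}

\begin{proof}
For $(v-1)m\le s\le vm$ let $Z_s$ be the sum $\sum_{n\le N}X_n^s$ in which the arguments $\xi_k^s$ with $b(k)\le v-2$ are replaced by the constants prescribed by the $y$'s. Then $Y=Z_{vm}-Z_{(v-1)m}$. For $k\le s\le s'$ we have $|\xi_k^{s'}-\xi_k^s|^\kappa\le4\theta(s-k)$, and each $k$ is used in at most $\ell$ summands. Hence $|Z_{s+1}-Z_s|\le C$. We claim that also
\begin{equation}\label{drift}
\big|\bbE[Z_{s'}-Z_s|\cF_{-\infty,s}]\big|\le C,\qquad s'=vm .
\end{equation}

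Pass from $s$ to $s'$ in the $n$-th summand one argument at a time, from left to right, and consider the step $k=in$. It contributes at most $C\theta(s-k)$ if $k\le s$, and nothing if $k>s'$. If $s<k\le s'$, the later arguments are still equal to $*$. The increment is then $g(\zeta,\xi_k^{s'})$, where $\zeta$ lists the first $i-1$ arguments, $g$ is bounded and H\"older continuous, and $\int g(z,x)\,d\mu(x)=0$ for all $z$.

Put $\rho=\lfloor\min(k-s,n)/3\rfloor$ and replace each nonconstant argument $\xi_{jn}^{s'}$, $j\le i$, by $\xi_{jn,\rho}$. The error is at most $C(\theta(\rho)+\theta(s'-k)+\theta(r))$. The new $\zeta$ is countably valued and measurable with respect to $\cF_{-\infty,k-2\rho}\supset\cF_{-\infty,s}$, while $\xi_{k,\rho}$ is $\cF_{k-\rho,\infty}$-measurable. So the conditional expectation of the new increment is bounded in absolute value by $C\phi(\rho)+\sup_z|\bbE g(z,\xi_{k,\rho})|\le C\theta(\rho)$. Summing over $i$ and $n$ gives \eqref{drift}, since $\theta$ is summable and $m\theta(r)\le C$.

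It follows that the martingale $\bbE[Z_{vm}|\cF_{-\infty,s}]$ stays within $C$ of $Z_s$ and has bounded differences. The Hoeffding--Azuma inequality completes the proof.
\end{proof}

Take $w_v=e^{zY_v}-1$ and $q=1/\vs$. Since $|w_v|\le|zY_v|e^{|zY_v|}$, Lemma \ref{subG} gives (C) with $\ve=\ve_0$ on a disc $|z|\le R_0=cr^{-1/2}$. Using principal logarithms, define
\[
\Psi_{r,N}(z)=\sum_{v=1}^{n_0}\ln\frac{G_0([1,v])}{G_0([1,v-1])},\qquad
\Theta_0(z)=z(S'-S_N)-\sum_{j=0}^{n_0-1}\ln(1+\varrho_j).
\]
These functions are analytic, real for real $z$, and vanish at $0$. By Theorem \ref{General} and \eqref{approx},
\begin{equation}\label{finiteN}
\bbE e^{zS_N+\Theta_0(z)}=e^{\Psi_{r,N}(z)},\quad|\Psi_{r,N}|\le C(1+N/r),\quad|\Theta_0|\le C(N+r)\delta_r .
\end{equation}

\subsection{Proof of Theorem \ref{Key}}
It remains to show that $\Psi_{r,N}$ is almost linear in $N$. Let $a_k(N)=a_{k,r}(N)$ be its $k$-th Taylor coefficient. By \eqref{finiteN},
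\begin{equation}\label{ak}
|a_k(N)|\le C(1+N/r)R_0^{-k}.
\end{equation}
We claim that $a_k(N)-a_k(N-1)$ has period $Q=(\ell!)^{2k}m$ for $N\ge C^km$.

Give each active pair its own variable, so that $w_v=\exp(\sum_{n\le N}z_{v,n}Y_{v,n})-1$. The coefficient of a monomial $z_{v_1,n_1}\cdots z_{v_k,n_k}$ in $\ln G_0$ can be computed with all other variables equal to $0$. It is therefore determined by the $e_0(A)$ with $A\subset\{v_1,\dots,v_k\}$, and it does not depend on $N$. It vanishes unless $\{v_1,\dots,v_k\}$ is connected, since otherwise $G_0$ factorizes. Thus $a_k(N)-a_k(N-1)$ is the sum of the coefficients of the connected monomials of degree $k$ with $\max n_a=N$.

Consider such a monomial, together with the times $bm$ for $b\in B_{v_a}$ and $jn$ for active $(v_a,n)$ and $j\le\ell$. Following paths of adjacent vertices, we see that all these times lie in intervals of radius $C_1^km$ around the points $\lambda N$, where $\lambda$ is a product of $2k$ fractions $j/i$ with $i,j\le\ell$. Every such $\lambda$ is a multiple of $(\ell!)^{-2k}$. For $N\ge C^km$ with $C$ large, the intervals are therefore separated from each other and from $0$ by more than $10\ell$ times their radius. In particular, if $n$ lies in the interval of $\lambda$ and $jn$ in that of $\lambda'$, then $\lambda'=j\lambda$.

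Translate the interval of $\lambda$ by $\lambda Q$, which is a multiple of $m$. This preserves the order of the times, the active pairs, the sets $B_v$, the runs and the form of the functions $Y_{v,n}$. It gives a bijection between the connected monomials for $N$ and those for $N+Q$. Each run moves rigidly and $(U_v)_{v\ge2}$ is stationary, so the coefficients do not change. This proves the claim.

Hence $\alpha_k=\lim a_k(N)/N$ exists, and $a_k(N)-N\alpha_k$ takes all its values when $N\le C^km+Q$. By \eqref{ak},
\[
|\alpha_k|\le CR_0^{-k}/r\quad\text{and}\quad|a_k(N)-N\alpha_k|\le(C_2/R_0)^k.
\]
On the disc $|z|\le R=R_0/(2C_2)$ the function $\psi(z)=\sum_{k\ge1}\alpha_kz^k$ thus satisfies $|\psi|\le C/r$ and $|\Psi_{r,N}-N\psi|\le1$. By \eqref{finiteN} and the Schwarz lemma, \eqref{KeyId} holds for $\psi$ with $\Theta=\Theta_0+N\psi-\Psi_{r,N}$.

Differentiating at $0$ gives $|\bbE S_N-N\alpha_1|\le C(1+N\delta_r)\sqrt r$. Since $|\alpha_1|+\delta_r\sqrt r\le Cr^{-1/2}$ and $r$ is arbitrary, $\bbE S_N=o(N)$. Therefore $|\alpha_1|\le C\delta_r\sqrt r$, and we may take $\psi_r(z)=\psi(z)-\alpha_1z$ after subtracting $N\alpha_1z$ from $\Theta$.\qed

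\section{Tail asymptotics and cumulants}\label{secpos}

\subsection{First consequences}
On $|z|\le R/2$ the Cauchy inequalities give
\begin{equation}\label{Cauchy}
|\psi_r''|\le C,\quad|\psi_r'''|\le C\sqrt r,\quad|\Theta^{(k)}|\le C(1+N\delta_r)r^{k/2}\quad(k\le3).
\end{equation}
Differentiating \eqref{KeyId} twice at $0$ we get $\bbE(S_N+\Theta'(0))^2=N\psi_r''(0)-\bbE\Theta''(0)$. Now $\theta(r)\le C/r$, so that $\delta_r\le Cr^{-3/2}$. Hence
\[
|N^{-1}\bbE S_N^2-\psi_r''(0)|\le C\sqrt{r/N}\qquad\text{for }r\le N\le2r^{3/2}.
\]
Taking $r=\lceil N^{2/3}\rceil$ shows that $n^{-1}\bbE S_n^2$ varies by at most $CN^{-1/6}$ on $[N,2N]$. Consequently $D^2$ exists and $\psi_r''(0)=D^2+O(r^{-1/4})$.

For real $|t|\le R$, \eqref{KeyId} implies
\begin{equation}\label{real}
|\ln\bbE e^{tS_N}-N\psi_r(t)|\le C(1+N\delta_r)\sqrt r\,|t|.
\end{equation}
Choosing $r$ of order $t^{-2}$ we obtain, in particular,
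\begin{equation}\label{Hoeff}
\bbE e^{tS_N}\le Ce^{CNt^2},\qquad|t|\le c.
\end{equation}

Suppose now that $D>0$ and that $r$ is large. Fix a small constant $c_1$ such that $R_1=c_1r^{-1/2}\le R/8$ and $\psi_r''\ge D^2/2$ on $[-4R_1,4R_1]$. For $0\le t\le R_1$ define a probability measure $P_t$, with expectation $\bbE_t$, by
\[
dP_t=\exp\big(tS_N+\Theta(t)-N\psi_r(t)\big)\,dP.
\]

\subsection{Proof of Theorem \ref{ThmLD}}
The inequality $I\le I_-$ is the Chernoff bound. Let $r=\lceil cx^{-2}\rceil$, with $c$ so small that $2x\le D^2R_1/2$ for all small $x$. By \eqref{Cauchy}, $|\Theta'|\le N\epsilon+C\sqrt r$, where $\epsilon=C\delta_r\sqrt r=o(x)$ as $x\to0$. For small $x$ we can therefore choose $t\in[0,R_1]$ with $\psi_r'(t)=x+2\epsilon$. Differentiating \eqref{KeyId} shows that under $P_t$ the variable $S_N+\Theta'(t)$ has mean $N\psi_r'(t)$ and variance $N\psi_r''(t)-\bbE_t\Theta''(t)=O(N)$. Hence $P_t(x\le S_N/N\le x+4\epsilon)\to1$. Returning to $P$ and using \eqref{real},
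\[
I_+(x)\le t(x+4\epsilon)-\psi_r(t)+C\delta_r\le tx-\Lambda(t)+C\delta_r\le I(x)+C\delta_r,
\]
which is the first assertion.

For the MDP let $t=\lambda a_N/\sqrt N$ with $\lambda\ne0$, and let $r=\lceil\ve t^{-2}\rceil$ with a small $\ve>0$. Then $1+N\delta_r=o(Nt^2)$, and \eqref{Cauchy} and \eqref{real} give
\[
\ln\bbE e^{tS_N}=Nt^2\big(D^2/2+O(\sqrt\ve)+o(1)\big).
\]
Since $\ve$ is arbitrary, the G\"artner--Ellis theorem (see \cite{DZ}) applies.\qed

\subsection{Proof of Theorem \ref{ThmCr}}
The identity \eqref{KeyId} determines the characteristic function of $S_N$ under $P_t$ only up to a smooth random factor. This is enough, by the following substitute for Esseen's inequality.

\begin{lemma}\label{smooth}
Let $W$ be a real random variable. Let $H$ be a random $C^3$ function on $[-1,1]$ with $H(0)=1$, $H(-u)=\overline{H(u)}$ and $\|H\|_{C^3}\le A$. Suppose that
\[
\big|\bbE[e^{iuW}H(u/\Delta)]-e^{-u^2/2}\big|\le A\Delta^{-1}|u|e^{-u^2/8}\qquad\text{for }|u|\le\Delta.
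\]
Then $\sup_y|P(W\le y)-\Phi(y)|\le C/\Delta$, where $C$ depends only on $A$.
\end{lemma}

\begin{proof}
Fix a Schwartz probability density $k$, positive on $[-1,1]$, whose characteristic function $\hat k$ vanishes outside $[-1,1]$. For $0<b\le1$ let $k_b$ be the random real function with Fourier transform $\hat k(u)H(bu)$. Then $\int k_b=1$, and three integrations by parts give
\begin{equation}\label{kernel}
|k_b(y)-k(y)|\le Cb(1+|y|)^{-3}.
\end{equation}
Put $V=b\Delta W$ and $p(y)=\bbE k_b(y-V)$. The Fourier transform of $p$ is $\hat k(u)\bbE[e^{iuV}H(bu)]$. For all real $u$ it differs from $e^{-(b\Delta u)^2/2}$ by at most $C|u|e^{-(b\Delta u)^2/8}$. By Fourier inversion,
\[
\sup|p|+\sup_y\Big|\int_{-\infty}^yp-\Phi\Big(\frac y{b\Delta}\Big)\Big|\le\frac C{b\Delta}.
\]
Let $\mathcal Q=\sup_yP(|V-y|\le1)$, so that $\bbE(1+|y-V|)^{-2}\le C\mathcal Q$ for all $y$. By \eqref{kernel},
\[
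c\mathcal Q\le\sup_y\bbE k(y-V)\le\sup|p|+Cb\mathcal Q.
\]
Fixing a small $b$ we obtain $\mathcal Q\le C/\Delta$. Finally, $|\int_{-\infty}^yk_b-\mathbf 1_{y\ge0}|\le C(1+|y|)^{-2}$, and so $|P(V\le y)-\int_{-\infty}^yp|\le C\mathcal Q$.
\end{proof}

Since $\theta>0$, the condition $N\delta_r\le1$ forces $r$ to be large when $N$ is large. Write $\psi=\psi_r$ and $J(y)=\max_{0\le s\le4R_1}(sy-\psi(s))$. For $0\le x\le D^2R_1/4$ choose $t\in[0,R_1]$ with $\psi'(t)=x$. Then $t$ is of order $x$, and $J(x)=tx-\psi(t)$. Set
\[
\sigma^2=N\psi''(t),\quad W=\frac{S_N-Nx}\sigma,\quad\Delta=R_1\sigma,\quad H(u)=e^{\Theta(t+iuR_1)-\Theta(t)}.
\]
Here $\Delta$ is of order $\sqrt{N/r}$, and $\|H\|_{C^3}\le C$ by \eqref{Cauchy}. By \eqref{KeyId}, for $|u|\le\Delta$,
\[
\bbE_t[e^{iuW}H(u/\Delta)]=\exp\big(N(\psi(t+iu/\sigma)-\psi(t)-iux/\sigma)\big).
\]
If $c_1$ is small enough, the exponent is within $|u|^3/(4\Delta)$ of $-u^2/2$. So Lemma \ref{smooth} applies under $P_t$.

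Put $\mathcal E=(x+N^{-1/2})\sqrt r$, $\lambda=t\sigma$ and $M(y)=e^{y^2/2}(1-\Phi(y))$. For $y\ge0$ we have $M(y)\ge c/(1+y)$ and $|(\ln M)'(y)|\le C/(1+y)$. Lemma \ref{smooth} and integration by parts give
\[
\bbE_t[e^{-\lambda W};W\ge0]=M(\lambda)+O(1/\Delta)=M(\lambda)(1+O(\mathcal E)).
\]
Moreover, $|\Theta(t)|\le C\mathcal E$. Also $J(x)=\int_0^ts\psi''(s)\,ds$, so that for $x>0$ the ratio $2NJ(x)/\lambda^2$ is bounded away from $0$ and equals $1+O(\mathcal E)$. Therefore
\[
P(S_N\ge Nx)=e^{-NJ(x)}\bbE_t[e^{-\lambda W-\Theta(t)};W\ge0]
=\big(1-\Phi(\sqrt{2NJ(x)})\big)(1+O(\mathcal E)).
\]

It remains to replace $J$ by $I$. Letting the number of summands tend to infinity in \eqref{real}, we get $|\Lambda(s)-\psi(s)|\le\epsilon s$ on $[0,4R_1]$, where $\epsilon=C\delta_r\sqrt r\le C\sqrt r/N$. Since $\epsilon/R_1\to0$ as $r\to\infty$, we have $\Lambda(4R_1)\ge4R_1x$. By convexity only $s\le4R_1$ matter in the definition of $I(x)$, and so $J(x-\epsilon)\le I(x)\le J(x+\epsilon)$. The function $J$ vanishes on $(-\infty,0]$ and $c\le J''\le C$ on $(0,D^2R_1)$. Hence $\sqrt J$ is $C$-Lipschitz on $(-\infty,D^2R_1)$, and
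\[
\sqrt{2NI(x)}=\sqrt{2NJ(x)}+O(\sqrt{r/N}).
\]
This changes $\ln(1-\Phi)$ by at most $C(1+\lambda)\sqrt{r/N}\le C\mathcal E$.\qed

\subsection{Proof of Theorem \ref{ThmCum}(i)}
We use the two-constants theorem (see \cite{Ra}), applied to half discs, in the following form. If $f$ is analytic with $|f|\le1$ on $|z|\le\rho$, and $|f|\le\epsilon\le1$ on $[-\rho,\rho]$, then $|f|\le\epsilon^\chi$ on $|z|\le\rho/2$, where $\chi>0$ is an absolute constant.

By \eqref{finiteN}, the function $\Psi_{r,N}-\Psi_{2r,N}$ is bounded by $CN$ on a disc of radius $cr^{-1/2}$. On the real diameter it is bounded by $CNe^{-cr^\eta}$, since both terms are this close to $\ln\bbE e^{zS_N}$. Hence
$|a_{k,r}(N)-a_{k,2r}(N)|\le N(Cr)^{k/2}e^{-cr^\eta}$.
When $r\ge\ell N$ we have $n_0=1$ and $\Psi_{r,N}(z)=\ln\bbE e^{zS'}$. By \eqref{approx}, $a_{k,r}(N)\to\Gamma_k(S_N)/k!$ as $r\to\infty$. Consequently
\begin{equation}\label{tele}
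\Big|\frac{\Gamma_k(S_N)}{k!}-a_{k,r}(N)\Big|\le N\sum_{j\ge0}(C2^jr)^{k/2}e^{-c(2^jr)^\eta}.
\end{equation}
The cumulant estimate follows from this with $r=1$, from \eqref{ak}, and from the inequality $y^{k/2}e^{-cy^\eta/2}\le(Ck)^{k/(2\eta)}$.

Dividing \eqref{tele} by $N$ shows that $\gamma_k$ exists, and that the $k$-th Taylor coefficient of $\psi_r$ converges to $\gamma_k/k!$ faster than any power of $1/r$. Take $r=\lceil1/|t|\rceil$. Then $\Lambda(t)-\psi_r(t)$ is smaller than any power of $|t|$, and the Taylor remainder of $\psi_r$ after degree $k$ is $O(|t|^{k/2})$. As $k$ is arbitrary, the asymptotic expansion follows.\qed

\section{Optimality}

\subsection{Restarted words and the proof of Theorem \ref{ThmCum}(ii)}
Let $\nu$ be the law of a one-sided infinite word over a finite alphabet. Consider the conditional law of the letters after position $s+n$, given the letters up to position $s$. Let $\pi_\nu(n)$ be the supremum, over $s$ and over the conditioning, of its total variation distance from the law of independent uniform letters.

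Given $0<p<1$, mark each integer independently with probability $p$. At each mark start an independent word with law $\nu$, and read it until the next mark. We call the resulting stationary sequence the \emph{restarted process}. It satisfies
\begin{equation}\label{restart}
\phi(n+1)\le2\pi_\nu(n),\qquad n\ge0.
\end{equation}
Indeed, condition on the marks and letters up to time $0$. Later marks and their words are independent of these. If the letters of the current word after time $n$ are replaced by uniform ones, then the law of the process after time $n$ changes by at most $\pi_\nu(n)$, and it no longer depends on the conditioning.

To prove Theorem \ref{ThmCum}(ii), choose an odd $m\in[k^{1/\eta},3k^{1/\eta}]$ and put $\ve=\frac14e^{-(2m)^\eta}$ and $p=1/(km)$. Let $\nu$ have density $1+\ve\prod_{a=1}^k\mathrm{sgn}\,\Sigma_a$ with respect to uniform signs, where $\Sigma_a$ is the sum over the $a$-th block of $m$ letters. Then $\pi_\nu(n)\le2\ve$, and $\pi_\nu(n)=0$ for $n\ge2m$. So the restarted process has $\phi(n)\le e^{-n^\eta}$.

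Given the marks, any $k-1$ letters are independent and uniform. A product of $k$ distinct letters has mean $\ve(\bbE|\Sigma_1|/m)^k$ if they lie one in each block of a single word, and mean $0$ otherwise. Hence $\Gamma_k(S_N)$ exceeds the $k$-th cumulant of the simple random walk by the difference of the $k$-th moments, which is at least
\[
k!\,(N-km)\,p(1-p)^{km}\ve\,(\bbE|\Sigma_1|)^k.
\]
Since $\bbE|\Sigma_1|\ge\sqrt{m/3}$ and $p\ve\ge c^k$, we obtain $\gamma_k\ge k!\,(c^kk^{k/(2\eta)}-C^k)$, as required.\qed

\subsection{Words with a concealed memory}
Let $\theta=e^{-h}$ be as in Theorem \ref{ThmEx}. Put $\sigma=\vs/5$ and fix $A\ge2$ with $512e^{-A}\le\sigma$. Given $j\ge1$ and a large integer $m$, let $H$ be the power of $2$ in $[8h(4m),16h(4m))$, and set
\begin{equation}\label{param}
\begin{gathered}
\vt=\theta(4m),\qquad\tau=\sqrt{2A/m},\qquad M=Hm,\qquad L=H^2m,\\
\ve=2^{-j}\vt/12,\qquad g=\ve\vt^\sigma/(20L).
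\end{gathered}
\end{equation}
Let $Q$ be a positive multiple of $L$ and let $N=2HQ$. Letters will be pairs of signs $(u_i,v_i)$, indexed by $i>-Q$. In this subsection $P$ and $\bbE$ refer to independent uniform signs.

\begin{lemma}\label{gadget}
If $m$ is large enough in terms of $j$, then for every $Q$ there is a law $\nu$ with density $\tilde f\le2e^{\ve N/(2L)}$ with respect to $P$ which has the following properties.
\begin{itemize}
\item[(a)] $\pi_\nu(n)\le2^{-j-1}\theta(n+1)$ for all $n\ge0$.
\item[(b)] Under $\nu$ the letters up to position $N/2$ are independent and uniform, and so are any two letters. For every $s$ the sum $\sum_{-Q<i\le s}(u_i+v_i)$ has the same law as under $P$.
\item[(c)] Let $\bbE_*$ refer to independent signs which have a common mean at least $2\tau$ for $0<i\le N$ and are uniform elsewhere. Then $\bbE_*\tilde f\ge\frac14e^{4gN}$.
\end{itemize}
\end{lemma}

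\begin{proof}
\emph{Step 1: windows.} We may assume that $H\ge8$. Call $((a-1)L,aL]$ the $a$-th \emph{cell}, $1\le a\le N/L$. Consider the intervals $(b2^im,(b+1)2^im]\subset(0,aL]$, with integers $b,i\ge0$, for which either $i=0$ or the right endpoint is at most $aL-H2^im$. The maximal ones form a partition $\cW_a$ of $(0,aL]$ into \emph{windows}. By definition and maximality, each $W\in\cW_a$ satisfies
\begin{equation}\label{Whitney}
|W|\le\max\big(m,(aL-\max W)/H\big),\qquad W\subset(aL-4H|W|,\,aL].
\end{equation}
In particular there are at most $4H$ windows of each length. Call the intervals $(bM,(b+1)M]$ \emph{blocks}. Since $L=HM$, each window either lies in the $a$-th cell and is shorter than $M$, or lies before this cell and is a union of blocks.

A window of the first kind is \emph{good} if $\sum_{i\in W}u_i\ge\tau|W|$. A block is good if the sum of its $v_i$'s is at least $\tau M$, and a window of the second kind is good if all its blocks are good. By Hoeffding's inequality, $p_W=P(W\text{ is good})\le e^{-A|W|/m}$ in both cases. Let $s_W=1$ if $W$ is good, and $s_W=-p_W/(1-p_W)$ otherwise. Then
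\begin{equation}\label{sW}
\bbE s_W=0,\qquad\bbE|s_W|\le e^{-|W|/m},\qquad|s_W|\le e^{-|W|/m}\ \text{ if $W$ is bad}.
\end{equation}

\emph{Step 2: the density.} If $aL>N/2$, let $\chi_a$ be the product of the $s_W$ over the windows of $\cW_a$ of the first kind. Otherwise put $\chi_a=0$. Let $\lambda_a$ be the product over the windows of the second kind, and set
\[
\Pi_a=\prod_{b\le a}(1+\ve\chi_b),\quad\Delta_a=\ve\lambda_a\chi_a\Pi_{a-1},\quad f_a=1+\sum_{b\le a}\Delta_b,\quad f=f_{N/L}.
\]
Let $a_0\le\infty$ be the index of the first cell containing a bad block. For $a\le a_0$ we have $\lambda_a=1$, and so $f_a=\Pi_a$. For $a>a_0$, the window of $\cW_a$ containing the first bad block has length at least $(a-a_0)L/(4H)\ge2(a-a_0)m$, by \eqref{Whitney}. It contributes to $\lambda_a$ a factor of modulus at most $4^{-(a-a_0)}$. Since $\Pi_{a-1}\le2^{a-1-a_0}\Pi_{a_0}$, it follows that
\begin{equation}\label{positive}
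|f_a/\Pi_{\min(a,a_0)}-1|\le\ve\qquad\text{for all }a.
\end{equation}
In particular $0<f\le2e^{\ve N/(2L)}$.

Next let $E$ be the event $\sum_{0<i\le Q}u_i-\sum_{-Q<i\le0}u_i\ge\tau Q$, let $\Sigma=\sum_{-Q<i\le Q}u_i$, and put
\[
\rho=\mathbf 1_E-P(E|\Sigma),\qquad\tilde f=1+\rho(f-1)=1+\sum_a\rho\Delta_a .
\]
Conditioning on the unordered pairs $\{u_{i-Q},u_i\}$ and applying Hoeffding's inequality gives $P(E|\Sigma)\le e^{-\tau^2Q/8}\le e^{-H^2Q/(2L)}$. As $f\le2e^{HQ/L}$, we get $|\rho|\max f\le\frac12$ whenever $\rho<0$. Thus $0\le\tilde f\le2e^{\ve N/(2L)}$.

For $aL>N/2$ and $W\in\cW_a$, no factor of $\rho\Delta_a$ other than $s_W$ involves the signs on which $s_W$ depends. By \eqref{sW},
\begin{equation}\label{cancel}
\text{averaging $\rho\Delta_a$ over the letters in any one window of $\cW_a$ gives $0$.}
\end{equation}
Hence $\tilde f$ is a probability density. The first sentence of (b) also follows, since the $a$-th cell contains more than two windows. It implies the second sentence when $s\le Q$. For $s\ge Q$ we use that $\bbE[\rho|\Sigma]=0$ and that $f$ does not involve the $u_i$ with $i\le Q$.

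\emph{Step 3: proof of (a).} We may assume that $s<N$. Let $\cA$ be generated by the letters up to position $s$, and let $\cA'$ be generated by the letters outside the gap $(s,s+n]$. The total variation distance in question is
\begin{equation}\label{TV}
\frac1{2\bbE[\tilde f|\cA]}\,\bbE\Big[\Big|\sum_a\big(\bbE[\rho\Delta_a|\cA']-\bbE[\rho\Delta_a|\cA]\big)\Big|\ \Big|\,\cA\Big].
\end{equation}
Put $d_a=aL-s$. The $a$-th term vanishes if $aL\le N/2$ or $d_a\le n$. It vanishes also if $aL>N/2$, $n\ge4m$ and $n<d_a\le Hn/4$. Indeed, by \eqref{Whitney} the windows meeting the gap then have length at most $n/4$. At least half of the gap lies in $(0,aL]$, since for $s<0$ we have $n\ge4d_a/H\ge4Q$. So the gap contains a window and \eqref{cancel} applies. Thus only terms with $d_a>d_*$ remain, where $d_*=Hn/4$ if $n\ge4m$ and $d_*=0$ otherwise.

Let $a_1=\max(0,\lfloor s/L\rfloor)$ and $Z=\Pi_{\min(a_0,a_1)}$, which is $\cA$-measurable. For $a>a_1$,
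\begin{equation}\label{Delta}
|\Delta_a|\le\ve Z\,2^{a-1-a_1}\prod_{W\in\cW_a,\ W\subset(s,\infty)}|s_W|.
\end{equation}
This is clear if $a_0>a_1$. If $a_0\le a_1$, we use in addition the factor $4^{-(a-a_0)}$ from Step 2, which comes from a window not contained in $(s,\infty)$. By \eqref{Whitney}, when $aL>N/2$ the windows in \eqref{Delta} have total length at least $d_a/2-m$. Since $a-1-a_1\le d_a/L$, \eqref{sW} gives
\[
\bbE[|\Delta_a|\,|\cA]\le\ve Z\exp\big(1-d_a/(4m)\big).
\]
By \eqref{positive} and \eqref{Delta}, $\bbE[f|\cA]=f_{a_1}+\bbE[\Delta_{a_1+1}|\cA]\ge Z/2$.

Furthermore, $|\rho|\,\bbE[f|\cA]\le\bbE[\tilde f|\cA]$. For $s<Q$ both conditional expectations equal $1$. For $s\ge Q$ we have $\bbE[\tilde f|\cA]=1-\rho+\rho\,\bbE[f|\cA]$, and we use that either $0\le\rho\le1$, or $\rho<0$ and $|\rho|\max f\le\frac12$. The $d_a$'s are spaced $L\ge64m$ apart, and we conclude that \eqref{TV} is at most $6\ve e^{-d_*/(4m)}$.

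If $n<4m$, this equals $2^{-j-1}\vt\le2^{-j-1}\theta(n+1)$. If $n\ge4m$, then by concavity $h(n+1)\le\frac{n+1}{4m}h(4m)\le\frac{Hn}{16m}=\frac{d_*}{4m}$, and (a) follows again.

\emph{Step 4: proof of (c).} Under $\bbE_*$ a window of the first kind is bad with probability at most $e^{-A|W|/m}$, so that $\bbE_*s_W\ge1-2e^{-A|W|/m}$. Hence, for $aL>N/2$,
\[
\bbE_*\chi_a\ge\prod_{i\ge0}(1-2e^{-A2^i})^{4H}\ge\exp(-32He^{-A})\ge\vt^\sigma .
\]
A block is bad with probability at most $e^{-AH}\le\vt^{16}$. The $\chi_a$'s are independent of each other and of the $v_i$'s. Restricting to the event that all blocks are good and using \eqref{positive}, we obtain for large $m$
\[
\bbE_*f\ge\tfrac12(1+\ve\vt^\sigma)^{N/(2L)}(1-\vt^{16})^{HN/L}\ge\tfrac12e^{\ve\vt^\sigma N/(5L)}=\tfrac12e^{4gN}.
\]
Finally, $\rho$ is independent of $f$, and $1\ge\bbE_*\rho\ge1-2e^{-\tau^2Q/8}\ge\frac12$ by Hoeffding's inequality. Therefore $\bbE_*\tilde f\ge\bbE_*\rho\;\bbE_*f\ge\frac14e^{4gN}$.
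\end{proof}

\subsection{Proof of Theorem \ref{ThmEx}}
Our sequence will satisfy $|\xi_n|\le2$ and $\phi\le\theta$. By \eqref{Hoeff} there is a constant $C_0$ such that for every such centered sequence and all small $t>0$,
\begin{equation}\label{cut}
\bbE[e^{tS_N};S_N\ge C_0tN]\le e^{-C_0t^2N}\bbE e^{2tS_N}\le C.
\end{equation}

\emph{The parameters.} Fix a sequence $j(1),j(2),\dots$ in which each positive integer occurs infinitely often. We choose by induction on $l$ a law $\nu_l$ from Lemma \ref{gadget}, with density $\tilde f_l$, corresponding to $j=j(l)$, $m=m_j$ and $Q=Q_l$. The number $m_j$ is chosen at the first occurrence of $j$. We give the index $j$ to the quantities in \eqref{param} and put
\[
N_l=2H_jQ_l,\qquad N_l'=\lceil\vt_j^{-2\sigma}N_l\rceil,\qquad t_j=2^{j+2}\tau_j .
\]
At each step we require that
\begin{equation}\label{req1}
\begin{gathered}
g_jN_l\ge4C_l+\ln(1/g_j),\quad\text{where}\\
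C_l=l+10+\sum_{k<l}\big(\ln\max\tilde f_k+\ln(1/g_{j(k)})+(N_k')^2\big).
\end{gathered}
\end{equation}
If $j$ has occurred before, it suffices to take $Q_l$ large. If $j$ is new, we require also that
\begin{equation}\label{req2}
t_j\le1/j,\qquad40\vt_j^\sigma\le1,\qquad j\ln N_l'\le g_jN_l,\qquad N_l'\,e(C_0t_j)\le1.
\end{equation}
To achieve this, let $Q_l$ be the least multiple of $L_j$ with $g_jN_l\ge\vt_j^{-\sigma}$. As $m_j\to\infty$ we have $\vt_j\le C/m_j$ and
\[
g_j=m_j^{-1}\vt_j^{1+\sigma+o(1)},\qquad N_l'=m_j\vt_j^{-1-4\sigma+o(1)},\qquad e(C_0t_j)=O(m_j^{-1}\vt_j^{1+5\sigma}).
\]
The last estimate holds because $m_jt_j^2$ is fixed, while $\omega(C_0t_j)\to\infty$. Hence \eqref{req1} and \eqref{req2} hold when $m_j$ is large.

\emph{The process.} A word of level $j$ receives the label $l$, and the law $\nu_l$, with probability $2^{-l}$ for each $l$ with $j(l)=j$. With the remaining probability it is uniform. Conditioning on the label shows that this mixture satisfies Lemma \ref{gadget}(a). Let $(u_n^j,v_n^j)$ be its restarted process with $p=g_j$. Take these processes independent, and define
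\[
\xi_n=\sum_{j\ge1}2^{-j}(u_n^j+v_n^j).
\]
Total variation distance is subadditive over product measures, so \eqref{restart} gives $\phi(n)\le\sum_j2^{-j}\theta(n)=\theta(n)$. By Lemma \ref{gadget}(b) the $\xi_n$'s are centered and uncorrelated, and $D^2=2/3$.

\emph{The moment generating function.} Let $\Lambda_0(t)=2\sum_i\ln\cosh(2^{-i}t)$. Then $\bbE e^{tS_N}=e^{N\Lambda_0(t)}\prod_iR_i$, where $R_i$ is the moment generating function of level $i$ divided by that of independent signs. Condition on the marks and labels of level $i$. By Lemma \ref{gadget}(b), the words which start in $[1,N]$ contribute the factor $1$ to this ratio. So only a word which started before time $1$ matters. If it has label $k$, its factor is an average of $\tilde f_k$ under a product measure. This factor is at most $\min(\max\tilde f_k,e^{2tN})$, and it equals $1$ unless the word passes its position $N_k/2$ by time $N$.

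Fix $l$, write $j=j(l)$, and let $t_j\le t\le N_l/2$ and $N\in\{N_l,N_l'\}$. For $k>l$, the probability that the word in question has label $k$ and passes position $N_k/2$ is at most
\[
2^{-k}(1-g_{j(k)})^{N_k/2-N}\le2^{-k}e^{-N^2}\le2^{-k}e^{-2tN},
\]
by \eqref{req1}. It follows that $\sum_i\ln R_i\le1+\sum_{k\le l}\ln\max\tilde f_k$. Now
\[
\ln\max\tilde f_l\le\ln2+10\vt_j^{-\sigma}g_jN_l\le\ln2+g_jN_l'/4,
\]
and so $\sum_i\ln R_i\le g_jN/2$ when $N=N_l'$.

For $N=N_l$ we estimate from below. With probability at least $2^{-l}g_j(1-g_j)^{Q_l+N}$, a word of level $j$ and label $l$ starts at time $1-Q_l$ and lasts until time $N$. Since $\tanh(2^{-j}t)\ge2\tau_j$, Lemma \ref{gadget}(c) yields $R_j\ge2^{-l-2}g_je^{2g_jN}$. For any other level $i$ which occurred before step $l$, a mark at time $1$ gives $R_i\ge g_i$. The product of the remaining $R_i$ is at least $1-\sum_{k>l}2^{-k}\ge\frac12$. By \eqref{req1}, $\sum_i\ln R_i\ge g_jN$. Together the two estimates give
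\begin{equation}\label{osc}
\frac1{N_l}\ln\bbE e^{tS_{N_l}}-\frac1{N'_l}\ln\bbE e^{tS_{N'_l}}\ge\frac{g_j}2,\qquad t_j\le t\le N_l/2.
\end{equation}
Each $j$ occurs infinitely often and $t_j\to0$. Hence $N^{-1}\ln\bbE e^{tS_N}$ converges for no $t>0$.

\emph{The tails.} Let $t=t_j$ with $j$ large. We claim that, uniformly in $j$ and $N\ge2$,
\begin{equation}\label{Lap}
\frac1N\ln\bbE e^{tS_N}=\max\Big(0,\sup_{0<x\le C_0t}\Big(tx+\frac1N\ln P(S_N\ge Nx)\Big)\Big)+O\Big(\frac{\ln N}N\Big).
\end{equation}
The lower bound follows from the Jensen and Markov inequalities. For the upper bound, split the values of $S_N$ between $1$ and $C_0tN$ into unit intervals and use \eqref{cut}.

Restricting $x$ in \eqref{Lap} to a fine enough finite grid, independent of $N$, changes the right-hand side by less than $g_j/8$. By \eqref{osc}, some point $x\le C_0t_j$ of the grid must satisfy $I_+(x)-I_-(x)\ge g_j/4$. Here both rates are finite by Theorem \ref{ThmLD}. By \eqref{req1} and \eqref{req2}, $g_j/4\ge e(C_0t_j)\ge e(x)$. This proves (i).

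Finally, suppose that a function $\tilde I$ as in (ii) exists, and let $l$ be the first occurrence of a large $j$. By \eqref{req2}, the formula in (ii) applies to $N=N_l$ and to $N=N_l'$ for all $0<x\le C_0t_j$. By \eqref{Lap}, the left-hand side of \eqref{osc} at $t=t_j$ is then $O(N_l^{-1}\ln N_l')=O(g_j/j)$. This contradicts \eqref{osc} and proves (ii).\qed

\end{document}
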